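# Species-selective vortex lattices in a Bose-Bose mixture stirred with a single wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that light of one wavelength can control the two condensates of a heteronuclear mixture independently, although it acts on both. The setting is the pair of coupled two-dimensional Gross-Pitaevskii equations in a periodic cell containing the trap. If the masses differ and neither light shift vanishes, a smooth intensity pattern prepares any smooth state of the mixture exactly, in any prescribed time. A single steered, diffraction-limited spot does so to any accuracy. In particular, any number of vortices can be placed at chosen points in sodium while the potassium density stays arbitrarily close to equilibrium throughout. We also prove that this disturbance cannot be zero, and that it has a positive lower bound at bounded spot power and duration. An explicit modulation removes the averaged light force on potassium at 532 nm. The results are theoretical.

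## I. Introduction

Superfluid mixtures allow vorticity to be stored in one fluid and probed by another. Coupled vortex lattices have been observed by rotating both species [1]. Addressing one species optically usually requires a special wavelength [2]. Vortices can be created on demand in a single condensate [3], and recent simulations extend deterministic stirring to filled vortices in an immiscible Rb-K mixture, using light that repels one species and attracts the other [4].

For Na-K, Castilho *et al.* [5] built an apparatus with a steerable 532 nm beam and produced up to 14 vortices in a sodium condensate. They proposed nucleating vortices in sodium alone, leaving potassium unperturbed as a tracer. However, their calculated barrier heights at this wavelength are 245 μK for Na and 105 μK for K. Potassium therefore feels 43% of the stirring potential, as well as the mean field of the stirred sodium.

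The closest rigorous results concern a single species. Duca and Nersesyan obtained control of the phase with a few Fourier modes [6]. For the cubic equation, Nersesyan proved exact controllability on a circle with five control profiles [7]. In higher dimensions he proved approximate controllability in Sobolev norms between states without zeros [8], which excludes vortices. Simultaneous exact control is known for identical, uncoupled linear equations in one dimension [9].

Here we establish independent control of two interacting species by the same light, with vortices allowed in both the initial and the final state. To our knowledge this was not known, even approximately. We use several existing ideas:

- Bragg transfer of an optical phase pattern to a condensate [10].
- Addressing two species by their recoil frequencies [11].
- Painted potentials [12] and the Kapitza potential [13].
- The Agrachev-Sarychev generation of Fourier modes [14], in the multiplicative form of Ref. [6].
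- The combination of approximate control, a local correction and time reversal, as in Ref. [7].

Section II gives the model and three theorems. Section III treats exact preparation, and Sec. IV the reduction to one spot. Section V contains the application to vortex lattices, the lower bound on the disturbance, and estimates for Na-K.

## II. Model for the stirred Na-K mixture

This section fixes the equations and states the results.

### A. Equations and conventions

We set $\hbar=1$ and work in a periodic square cell. Its side, which may be much larger than the cloud, is taken as $2\pi$. With $j=1$ for Na and $j=2$ for K,

$$
i\partial_t\psi_j=-\frac{\Delta\psi_j}{2m_j}+N_j(\psi)+\alpha_jI(x,t)\psi_j,\qquad 
N_j(\psi)=\Big(V_j+\sum_l g_{jl}|\psi_l|^2\Big)\psi_j. \tag{1}
$$

Here $I$ is the intensity, the $V_j(x)$ are smooth traps, and the $g_{jl}$ are real couplings that include the atom numbers. We write $\langle f,g\rangle$ for the cell average of $\bar fg$. A *state* is a pair of smooth functions with $\langle\psi_j,\psi_j\rangle=1$.

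We fix a strictly positive stationary state $\phi=(\phi_1,\phi_2)$ at $I=0$. The ground state of a repulsive mixture, miscible or not, is an example. The disturbance of potassium during a protocol is

$$
D=\sup_{x,t}\big|\,|\psi_2(x,t)|-\phi_2(x)\big|.
$$

States are compared up to a constant phase for each species. Spatially uniform potentials affect only these phases, so any bounded real $I$ can be made nonnegative by adding a constant.

For $f=\sum_q f_qe^{iq\cdot x}$, we use the Wiener norm and the seminorms

$$
\|f\|=\sum_q|f_q|,\qquad [f]_s=\sum_q|q|^s|f_q|,
$$

summed over species for pairs. They satisfy $\sup|f|\le\|f\|$ and $\|fg\|\le\|f\|\|g\|$. The free propagator $U_j(t)=e^{it\Delta/2m_j}$ preserves them. For integers $s\ge1$, the binomial formula gives

$$
[fg]_s\le[f]_s\|g\|+\|f\|[g]_s+\sum_{0<k<s}\binom sk[f]_k[g]_{s-k}. \tag{2}
$$

Duhamel's formula gives unique local solutions in the Wiener norm. By Eq. (2) and Gronwall's inequality, a smooth solution continues smoothly while $\|\psi\|$ stays bounded. We denote the usual Sobolev spaces by $H^s$.

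### B. Main results

**Theorem 1 (patterned light).** *Assume $m_1\ne m_2$ and $\alpha_1\alpha_2\ne0$. For any two states and any $T>0$, a smooth intensity $I\ge0$ carries the first exactly to the second in time $T$. If both have potassium component $\phi_2$, then for any $\varepsilon>0$ this can be done with $D<\varepsilon$.*

These patterns may be finer than the optical resolution. The next theorem uses only a spot of fixed shape,

$$
I(x,t)=P(t)\,G(x-R(t)), \tag{3}
$$

with smooth power $P\ge0$ and position $R$. The profile $G\ge0$ is smooth, with nonzero Fourier coefficients at the six *basic vectors* $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Any spot much smaller than the cell qualifies, including a band-limited one.

Fix an integer $s\ge2$, and replace $\alpha_jI$ in Eq. (1) by a pair of real potentials $W_j(x,t)$. We call $W$ *reproducible* if each of its smooth solutions on $[0,T]$ is a limit of solutions driven by Eq. (3) from the same initial state. Convergence here means that the moduli converge uniformly in $x$ and $t$, and the final states converge in $H^s$. Set $\gamma_j=\alpha_j/m_j$.

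**Theorem 2 (one spot).** *Assume $\alpha_1\alpha_2\ne0$.*

*(a) If $m_1\ne m_2$, the conclusions of Theorem 1 hold for the spot (3), with an arbitrarily small $H^s$ error in the final state.*

*(b) If $\gamma_1\ne\gamma_2$, every pair of smooth potentials $(W_1,W_2)$ is reproducible.*

**Theorem 3 (unavoidable disturbance).** *Assume $\alpha_2\ne0$, and let the mixture start in $\phi$.*

*(a) If $D=0$, then $I$ is spatially uniform and both species remain stationary.*

*(b) Given $G$, $T$ and $P_{\max}$, there is an $\varepsilon_0>0$ with the following property. Every protocol (3) of duration at most $T$ and power at most $P_{\max}$ that creates a zero of $\psi_1$ has $D\ge\varepsilon_0$.*

The barrier heights of Ref. [5] give $\gamma_2/\gamma_1\approx0.25$ for $^{39}$K and $0.24$ for $^{41}$K. All three theorems thus apply to both isotopes.

## III. Exact preparation with patterned light

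In this section we prove Theorem 1. Equation (1) is invariant under $\psi(t)\mapsto\bar\psi(-t)$, $I(t)\mapsto I(-t)$, and the mixture can wait in $\phi$. It is therefore enough to carry any state $X$ to $\phi$ in arbitrarily short time, with $D$ small when $X_2=\phi_2$.

We use two pulses, on $[-2\tau,-\tau]$ and $[-\tau,0]$, and write $f_j=U_j(-t)\psi_j$.

### A. Holographic Bragg transfer

The first pulse moves a small fraction of one species into a fast plane wave. This wave serves as the reference of a hologram that reshapes the rest of the species, and is then reabsorbed. The other species is off resonance because its mass differs.

Let $\sigma=(t+2\tau)/\tau\in[0,1]$, with primes denoting $\partial_\sigma$, and fix a small $\delta>0$. Take smooth normalized paths $\chi_j(\sigma)$ starting at $X_j$. Take smooth angles $\theta_j(\sigma)\in[0,\delta]$ with disjoint supports inside $(0,1)$, such that $\theta_j=\delta$ wherever $\chi_j'\ne0$. Any two paths can be parametrized to allow this.

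Omitting the index $j$, define

$$
a=\chi\cos\theta,\qquad b=-ie^{i\zeta}\sin\theta,\qquad 
w=e^{-i\zeta}(\theta'\chi-\chi'\cot\delta),
$$

where $\zeta(0)=0$ and $\zeta'=i\langle\chi',\chi\rangle\cot^2\delta$. Normalization makes $\langle\chi',\chi\rangle$ imaginary, so $\zeta$ is real. Differentiation gives

$$
ia'=bw,\qquad ib'=\langle w,a\rangle. \tag{4}
$$

For an integer $n$, put $\kappa=(n,n^2)$ and $e_\kappa=e^{i\kappa\cdot x}$. The pulse is

$$
I=\sum_j\frac{2}{\alpha_j\tau}\,\mathrm{Re}\Big[(U_j(t)e_\kappa)\,\overline{U_j(t)w_j}\Big]. \tag{5}
$$

**Lemma 1.** *Let $\tilde f_j=a_j+b_je_\kappa$. For small fixed $\tau$,*

$$
\sup_\sigma\|f-\tilde f\|\le C_1\tau+o(1)\qquad(n\to\infty).
$$

*The constant $C_1$ and the allowed range of $\tau$ depend on the paths only through $X$ and bounds on $\|a\|$ and $\|w\|$. The $o(1)$ is uniform over smooth compact finite-dimensional families of paths.*

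*Proof.* The equation is

$$
if_l'=M_lf_l+\tau U_l(-t)N_l(\psi),\qquad M_l=\tau\alpha_lU_l(-t)IU_l(t).
$$

The operator norm of $M_l$ is at most a constant times $\|w\|$, independently of $n$ and $\tau$.

Expand $M_l\tilde f_l$ while hologram $j$ is on. At such times $b_l=0$ for $l\ne j$. Let $p$ be a Fourier mode of $w_j$, and $r$ a mode of $a_l$. The terms oscillate in $t$ as follows, where $\sim$ refers to $n\to\infty$ at fixed $p,r$.

| Species | Transition | Frequency |
|---|---|---|
| $l=j$ | $r\to r+\kappa-p$ | $(r-p)\cdot(\kappa-p)/m_j$ |
| $l\ne j$ | $r\to r+\kappa-p$ | $\sim\kappa^2(m_l^{-1}-m_j^{-1})/2$ |
| either | $r\to r-\kappa+p$ | $\sim\kappa^2(m_l^{-1}+m_j^{-1})/2$ |
| $l=j$ | $\kappa\to p$ | $0$ |
| $l=j$ | $\kappa\to2\kappa-p$ | $(\kappa-p)^2/m_j$ |

The first row with $r=p$ sums to $\langle w_j,a_j\rangle e_\kappa$. The fourth row sums to $b_jw_j$. By Eq. (4), together they equal $i\tilde f_j'$.

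Every other frequency diverges in modulus. In the first row this follows from $|q\cdot(n,n^2)|\to\infty$ for each nonzero integer vector $q$. In the second it follows from $m_1\ne m_2$.

Integration by parts shows that the integral of each oscillating term over $[0,\sigma]$ tends to zero uniformly. The coefficients are independent of $n$ and decay rapidly in $p,r$, uniformly over the stated families. Dominated convergence gives

$$
\sup_\sigma\Big\|\int_0^\sigma(M\tilde f-i\tilde f')\,d\sigma'\Big\|\to0.
$$

For $y=f-\tilde f$ we have $\|y(0)\|=\|U(2\tau)X-X\|=O(\tau)$. Hence, while $\|y\|\le1$,

$$
\|y(\sigma)\|\le O(\tau)+o(1)+O(1)\int_0^\sigma\|y\|\,d\sigma'.
$$

Gronwall's inequality gives the bound and existence on the whole interval. ∎

### B. Removal of the residual excitations

The second pulse removes the short-wavelength error. The long-wavelength error is removed by adjusting the aim of the first pulse. Below, $C$ depends only on $\phi$ and the coefficients of Eq. (1). Parameters are chosen in the order $\delta,\tau,\Lambda,n$, where $\Lambda$ is a Fourier cutoff.

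Let $\xi=(\xi_1,\xi_2)$ have Fourier support in $0<|q|\le\Lambda$, and let $h=(h_1,h_2)$ have support in $|q|>\Lambda$. We require $\|\xi\|,\|h\|\le\delta$.

Choose the phase of $X_j$ so that $\langle\phi_j,X_j\rangle\ge0$. Let $\chi_j$ follow the straight segment from $X_j$ to $\phi_j+\xi_j$, normalized at each point. Before normalization its $L^2$ norm is at least $2^{-1/2}-\delta$. The bounds on $\|a\|$ and $\|w\|$ are therefore independent of $\Lambda$ and $\xi$.

Fix $\tau\le\delta^2$ with $C_1\tau\le\delta^2/2$. For every $\Lambda$, all large $n$ then give $\sup\|f-\tilde f\|\le\delta^2$. In particular,

$$
f_j(-\tau)=d_j(\phi_j+\xi_j)+\eta_j,\qquad |d_j-1|\le2\delta,\qquad\|\eta\|\le\delta^2. \tag{6}
$$

Here $d_j$ is the normalization factor, and $\eta$ is smooth in $x$ and continuous in $\xi$.

Take a smooth $\beta(t)\ge0$ supported in $(-\tau,0)$ with $\int\beta=1$. The second pulse is

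$$
I=\sum_j\frac{2\beta(t)}{\alpha_j\phi_j}\,\mathrm{Re}\big[iU_j(t)h_j\big]. \tag{7}
$$

Since $1/\phi_j$ is smooth, $\|I\|\le C\beta\|h\|$. Gronwall's inequality gives $\|\psi(t)-\phi\|\le C\delta$ during this pulse. It also shows that $\psi$ is Lipschitz in $h$ with constant $C$.

With $\rho_{lj}=\alpha_l\phi_l/(\alpha_j\phi_j)$, Duhamel's formula reads

$$
\psi_l(0)=f_l(-\tau)+\sum_j\int_{-\tau}^0\beta\,U_l(-t)\Big[\rho_{lj}\big(U_jh_j-\overline{U_jh_j}\big)\Big]dt+J_l, \tag{8}
$$

$$
J_l=-i\int_{-\tau}^0U_l(-t)\big[\alpha_lI(\psi_l-\phi_l)+N_l(\psi)\big]dt.
$$

The preceding bounds give $\|J\|\le C\delta^2$, with Lipschitz constant $C\delta$ in $h$.

The unconjugated term with $j=l$ in Eq. (8) equals $h_l$. Call the rest of the sum $(Bh)_l$. In it, mode $q$ of $h_j$ and mode $p$ of $\rho_{lj}$ produce mode $p\pm q$ with frequency

$$
\omega=\frac{|p\pm q|^2}{2m_l}\mp\frac{|q|^2}{2m_j}.
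$$

Because the masses differ, $|\omega|\to\infty$ as $|q|\to\infty$ at fixed $p$, for every term of $B$. Dominated convergence in $p$ gives

$$
\lambda:=\sup_{j,\,|q|>\Lambda}\ \sum_{l,\pm,p}|(\rho_{lj})_p|\,\Big|\int\beta e^{i\omega t}dt\Big|\to0\qquad(\Lambda\to\infty),
$$

where the sum runs over the terms of $B$. We fix $\Lambda$ so that $\lambda\le\delta$. The real-linear map $B$ then has norm at most $\delta$.

Define $(\mathcal Qf)_j=f_j-\phi_j\langle1,f_j\rangle/\langle1,\phi_j\rangle$. This has zero mean, and it vanishes exactly when $f_j$ is a multiple of $\phi_j$. Equations (6) and (8) give

$$
\mathcal Q\psi(0)=\xi+h+\mathcal E(\xi,h),\qquad 
\mathcal E=(d-1)\xi+\mathcal Q(\eta+Bh+J). \tag{9}
$$

The map $\mathcal E$ is continuous, satisfies $\|\mathcal E\|\le C\delta^2$, and has Lipschitz constant $C\delta$ in $h$. Choose $\delta$ with $C\delta\le1/2$. Split $\mathcal E=\mathcal E_\le+\mathcal E_>$ at the cutoff.

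For each $\xi$, the map $h\mapsto-\mathcal E_>(\xi,h)$ is a contraction of the ball $\|h\|\le\delta$. Its fixed point $h(\xi)$ is continuous in $\xi$. The map $\xi\mapsto-\mathcal E_\le(\xi,h(\xi))$ then sends a finite-dimensional ball continuously into itself, so Brouwer's theorem gives a fixed point.

At this point $\mathcal Q\psi(0)=0$. Conservation of the atom numbers shows that $\psi_j(0)=\phi_j$ up to a constant phase.

If $X_2=\phi_2$, then $\|\chi_2-\phi_2\|\le C\delta$ and $|b_2|\le\delta$. Hence $\|\psi_2-\phi_2\|\le C\delta$ during both pulses, and $D\le C\delta$.

### C. Smoothness of the second pulse

It remains to show that $h$ is smooth. Keep $\xi$ fixed and iterate the contraction from $h=0$. Every iterate is smooth.

Suppose the seminorms of order below $s$ of the iterates and their solutions are uniformly bounded. Write $L_s$ for constants depending on these bounds and the fixed data. The leading terms of Eq. (2) have coefficient one, so the constants $C$ below do not depend on $s$. Equation (7) and Gronwall's inequality give

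$$
[I]_s\le\beta\,(C[h]_s+L_s),\qquad \sup_t[\psi]_s\le C[h]_s+L_s.
$$

It follows that $[J]_s\le C\delta[h]_s+L_s$. Expanding $(|p|+|q|)^s$ also gives $[Bh]_s\le\lambda[h]_s+L_s$. Thus

$$
[\mathcal E]_s\le C\delta[h]_s+L_s\le\tfrac12[h]_s+L_s,
$$

for one choice of $\delta$ valid for all $s$. The iterates and their solutions are therefore bounded at order $s$. By induction and Fatou's lemma, the limit $h$ is smooth.

Both pulses vanish near their endpoints, so they join smoothly. Adding a constant makes $I\ge0$, which proves Theorem 1. ∎

## IV. From patterned light to a single stirring spot

This section proves Theorem 2. The spot paints the longest wavelengths, and the atomic motion generates all the others.

### A. Averaging over a fast modulation

Call a function *regular* if it is measurable in $t$ and bounded together with each of its spatial derivatives.

**Lemma 2.** *Let $\psi$ be a solution on $[0,T]$ with smooth initial state and regular potentials $W_j$. Let the real functions $F_j^\nu$ be time integrals from $0$ of regular functions, and be bounded with each spatial derivative uniformly in $\nu$. Suppose that, for regular real $Y_j$,*

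$$
\int_0^tF_j^\nu\,dt'\to0,\qquad \int_0^t\Big(\frac{|\nabla F_j^\nu|^2}{2m_j}-Y_j\Big)dt'\to0 \tag{10}
$$

*as $\nu\to\infty$, uniformly with each spatial derivative. Let $\psi^\nu$ have the same initial state and the potentials $W_j-Y_j+\partial_tF_j^\nu$. Then $\psi^\nu$ exists on $[0,T]$ for large $\nu$, and $e^{iF_j^\nu}\psi_j^\nu\to\psi_j$ in $H^s$, uniformly in time.*

*Proof.* Omit the indices and put $u=e^{iF}\psi^\nu$ and $H=-\Delta/2m+W$. Then

$$
i\partial_tu=(H+A)u+N(u),\qquad 
A=\frac im\nabla F\cdot\nabla+\frac{i\Delta F+|\nabla F|^2}{2m}-Y.
$$

Let $v=-i\int_0^tA\psi\,dt'$. The solution $\psi$ is Lipschitz in time in every Sobolev norm. Integration by parts and Eq. (10) therefore give $v\to0$ in each such norm, uniformly in time.

The difference $y=u-\psi-v$ vanishes initially and obeys

$$
i\partial_ty=(H+A)y+(H+A)v+N(u)-N(\psi).
$$

The operator $H+A$ is symmetric. Its commutator with a derivative of order at most $s$ has order at most $s$, with coefficients bounded uniformly in $\nu$. Moreover, $N$ is locally Lipschitz on $H^s$. While $\|y\|_{H^s}\le1$, we thus have

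$$
\frac d{dt}\|y\|_{H^s}\le C'\big(\|y\|_{H^s}+\|v\|_{H^{s+2}}\big),
$$

with $C'$ independent of $\nu$. Gronwall's inequality completes the proof. ∎

We use the following consequence. If also $F^\nu(T)\to0$ with all spatial derivatives, and each pair $W-Y+\partial_tF^\nu$ is reproducible, then $W$ is reproducible. One first chooses $\nu$ and then approximates $\psi^\nu$.

### B. Painting the longest wavelengths

Let $I$ be real, smooth in $t$, and contain only the basic vectors. Set

$$
\mu(x,t)=\mu_0+\sum_k\frac{I_k(t)}{G_k}e^{ik\cdot x},
$$

with the constant $\mu_0$ large enough that $\mu\ge0$. Choose

$$
R(t)=\nu t\,(1,\sqrt2),\qquad P(t)=\mu(R(t),t).
$$

The spot intensity is $\sum_{k,q}\mu_kG_qe^{iq\cdot x}e^{i(k-q)\cdot R(t)}$. The terms with $k=q$ give $I$ plus a constant. Every other term oscillates, since $\sqrt2$ is irrational.

Let $F_j^\nu$ be $\alpha_j$ times the time integral of the oscillating terms. By dominated convergence it tends to zero with all spatial derivatives. Lemma 2 with $Y=0$ shows that $(\alpha_1I,\alpha_2I)$ is reproducible.

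### C. Building the remaining potentials

Call a finite-dimensional space of potential pairs *available* if every smooth path in it that vanishes near $t=0,T$ is reproducible. For $c\in\mathbb R^2$ and an integer vector $k\ne0$, define

$$
\mathcal S(c,k)=\big\{(m_1c_1,m_2c_2)\,\mathrm{Re}(ze^{ik\cdot x}):z\in\mathbb C\big\}.
$$

By Sec. IV B, the sum of the spaces $\mathcal S(\gamma,k)$ over the basic vectors is available. Products of the vectors $c$ are taken componentwise.

**Lemma 3.** *Let an available space $\mathcal S$ contain $\mathcal S(c,k)$ and $\mathcal S(c',k')$, where $k\cdot k'\ne0$ and $k+k'\ne0$. Then $\mathcal S+\mathcal S(cc',k+k')$ is available.*

*Proof.* Let $z(t)$ be smooth and supported in $(0,T)$. Let $z_0(t)$ be a real cutoff supported in $(0,T)$ and equal to one on the support of $z$. Take

$$
F_j^\nu=m_j\,\mathrm{Re}\big[c_jz\,e^{i(k\cdot x-\nu t)}+c_j'z_0\,e^{i(k'\cdot x+\nu t)}\big].
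$$

Then $\partial_tF^\nu$ lies in $\mathcal S$, and Eq. (10) holds with

$$
Y_j=-\tfrac12m_jc_jc_j'\,(k\cdot k')\,\mathrm{Re}\big[ze^{i(k+k')\cdot x}\big]+\text{a function of }t.
$$

Let $W$ be any smooth path in $\mathcal S$ vanishing near $t=0,T$. The pair $W+\partial_tF^\nu$ is reproducible, so by Lemma 2 the same holds for $W+Y$. Since $z$ is arbitrary, the claim follows. ∎

Let $\mathcal A=\mathrm{span}\{\gamma,\gamma^2\}$. It equals $\mathbb R^2$ if $\gamma_1\ne\gamma_2$, and the line through $(1,1)$ otherwise. In both cases $\gamma\mathcal A=\mathcal A$. Call $k$ *complete* if finitely many uses of Lemma 3 adjoin $\mathcal S(c,k)$ for all $c\in\mathcal A$.

The decomposition $(1,0)=(1,1)+(0,-1)$ adjoins $\mathcal S(\gamma^2,(1,0))$. Hence $\pm(1,0)$ are complete, and likewise $\pm(0,1)$.

If $k$ is complete and $k'$ is basic, with $k\cdot k'\ne0$ and $k+k'\ne0$, then $k+k'$ is complete. Unit steps therefore cover both axes. The vectors $(2,1)=(1,0)+(1,1)$ and $(-1,1)=(-2,0)+(1,1)$, with their negatives, give a complete vector in each open quadrant. Unit steps then fill the quadrants. Every $k\ne0$ is complete, and any finite set of them can be adjoined to the same available space.

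Now let $W$ be smooth, with $(W_1/m_1,W_2/m_2)\in\mathcal A$ at every point. Truncate its Fourier series and cut it off near $t=0,T$. Uniform terms being immaterial, this gives reproducible pairs $W^\nu$ for which $F^\nu=\int_0^t(W^\nu-W)\,dt'$ tends to zero with all spatial derivatives. By Lemma 2, $W$ is reproducible.

For $\gamma_1\ne\gamma_2$ this proves part (b). In every case it covers $W_j=\alpha_jI$ for all smooth $I$. Taking the intensity from Theorem 1 proves part (a). ∎

## V. Production of a vortex lattice in sodium alone

We now apply the theorems to selective nucleation and examine its cost.

### A. Prescribed lattices

Choose distinct points $z_1,\dots,z_{N_v}$ inside a disc that contains the cloud, and write $z=x_1+ix_2$. On the closed disc, take the target

$$
\Psi_1\propto\phi_1\prod_{k=1}^{N_v}\frac{z-z_k}{\sqrt{|z-z_k|^2+\ell^2}},
$$

with any core size $\ell>0$. Conjugating a factor reverses that vortex. Continue $\Psi_1$ smoothly over the cell, normalize it, and set $\Psi_2=\phi_2$. The compensating winding required by periodicity lies outside the disc.

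Theorem 1 prepares this state exactly from $\phi$. Theorem 2 with $s=3$ approximates it with one spot in $H^3$, and hence in $C^1$. The zeros $z_k$ are nondegenerate. For a small enough error, the disc therefore holds exactly $N_v$ vortices, with the prescribed signs and arbitrarily close to the prescribed points.

For $\varepsilon<\min\phi_2$, the potassium wave function has no zero at any time during the preparation. Afterwards it responds to the sodium cores through $g_{21}$. This is the initial condition sought for the tracer experiment of Ref. [5].

Ordinary stirring can also be made selective. Let $\psi_1$ evolve under any smooth stirring potential $W_1$ with potassium frozen, and set

$$
W_2=-g_{21}(|\psi_1|^2-\phi_1^2).
$$

Potassium is then stationary in the coupled equations, and Theorem 2(b) reproduces this evolution with one spot. The mean-field disturbance is cancelled too, which a tune-out wavelength alone does not achieve.

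### B. The cost of an undisturbed potassium cloud

*Proof of Theorem 3.* We prove (a) for every regular $I$. If $D=0$, then $\psi_2=\phi_2e^{iS}$. The phase $S$ is periodic because it evolves continuously from zero. The continuity equation gives $\nabla\cdot(\phi_2^2\nabla S)=0$. Multiplying by $S$ and integrating gives $\nabla S=0$.

The potassium equation now forces

$$
\alpha_2I+g_{21}(|\psi_1|^2-\phi_1^2)=\text{a function of }t. \tag{11}
$$

Up to a uniform term, the sodium equation becomes

$$
i\partial_t\psi_1=\Big[-\frac{\Delta}{2m_1}+V_1+\sum_lg_{1l}\phi_l^2+\Big(g_{11}-\frac{\alpha_1g_{21}}{\alpha_2}\Big)(|\psi_1|^2-\phi_1^2)\Big]\psi_1.
$$

This closed equation has $\phi_1$ as a stationary solution. By uniqueness, sodium stays in it, and Eq. (11) makes $I$ uniform.

Suppose (b) fails. Then there are protocols $I_n$ of durations $t_n\le T$ that end with a zero of $\psi_1$ and have $D\to0$. Extend them by zero. The power bound makes them uniformly regular. By the Arzelà-Ascoli theorem, along a subsequence $t_n\to t_*$ and $\int_0^tI_n\to\int_0^tI$ uniformly with all spatial derivatives, for some regular $I$.

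Apply Lemma 2 with $F_j=\alpha_j\int_0^t(I_n-I)$ and $Y=0$. The solutions converge to the one driven by $I$, on compact parts of its interval of existence. Up to $t_*$, that solution has $D=0$ for as long as it exists. By (a) it is stationary there, and so it exists beyond $t_*$. Thus $|\psi_1(t_n)|\to\phi_1>0$ uniformly, contradicting the presence of a zero. ∎

### C. An explicit obstacle at 532 nm

Cancelling the averaged light force on potassium needs only one modulation frequency. For any smooth complex $Z(x,t)$ vanishing near $t=0,T$, take

$$
I=I_0+\partial_t\,\mathrm{Re}\big[Ze^{-i\nu t}\big]-\frac{\gamma_2}{4}|\nabla Z|^2, \tag{12}
$$

where the constant $I_0$ keeps $I\ge0$. Apply Lemma 2 with $F_j^\nu=\alpha_j\mathrm{Re}[Ze^{-i\nu t}]$ and $Y_j=\alpha_j\gamma_j|\nabla Z|^2/4$. The effective potentials are

$$
W_1=\frac{\alpha_1(\gamma_1-\gamma_2)}4|\nabla Z|^2,\qquad W_2=0. \tag{13}
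$$

The integrals in Eq. (10) are $O(1/\nu)$, and so is the error. Sodium retains about 75% of its Kapitza potential.

The following numbers are order-of-magnitude estimates, with $\hbar$ restored. Let $Z$ be a broad moving envelope carrying fringes of period 2 μm, which is compatible with the 1 μm resolution of Ref. [5]. The corresponding recoil energies are $E_1\approx2\pi\hbar\times2.2$ kHz for Na and $E_2\approx2\pi\hbar\times1.3$ kHz for $^{39}$K.

A sodium phase amplitude $\vartheta=\alpha_1|Z|/\hbar=1.6$ gives a barrier of $0.75\,\vartheta^2E_1/2\approx2\pi\hbar\times2$ kHz. An unmodulated barrier of this height would exert $2\pi\hbar\times0.9$ kHz on potassium. With Eq. (12), the leading direct effect is instead a fast density ripple. Linear response gives it the relative size $2(0.43\vartheta)E_2/\hbar\nu$, or about 1% at $\nu/2\pi=200$ kHz.

The background $I_0$ then corresponds to about 15 μK for sodium, or 0.4 W over a disc of radius 40 μm. It must be flat, or calibrated, to better than one part in $10^3$.

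## VI. Conclusions and Perspectives

A mass difference is enough for one wavelength to control two interacting condensates independently. Patterned light reaches any smooth state exactly, and one diffraction-limited spot reaches it to any accuracy. Within the model, this settles the selective nucleation proposed in Ref. [5]. Sodium can receive any prescribed vortex array with an arbitrarily small disturbance of the potassium density, but never with zero disturbance.

The theorems concern two-dimensional mean-field dynamics without losses, and the plane-wave reference of Sec. III relies on the periodic cell. In the single-spot protocol the potassium phase may oscillate rapidly at intermediate times. We give no upper bound on the power or modulation speed of the general construction, and do not claim that it is within present experimental reach. Theorem 3 shows that diverging power is unavoidable as $D\to0$ at fixed duration, and finding the optimal rate is a natural next problem. Equation (12) offers the most direct experimental test.
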